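# Cancellation in tensor products of positive definite lattices

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kitaoka asked whether an isometry $L\otimes M\cong L\otimes N$ of positive definite lattices over $\mathbb Z$ forces $M\cong N$. We prove that it does whenever $L$ is of E-type, with no further hypothesis, and for arbitrary $L$ whenever $M$ has rank at most 43. Thus all three lattices in a counterexample would have rank at least 44. We also show that in every rank almost every real lattice can be cancelled, and that a lattice of E-type is determined by any one of its tensor powers. The unrestricted problem remains open.

## 1 Introduction.

In 1977 Yoshiyuki Kitaoka began a long series of papers on tensor products of positive definite quadratic forms ([4], [5]; see also Chapter 7 of [6]). Orthogonal summands of such forms can be cancelled, by Eichler's theorem on unique decomposition. The corresponding question for tensor factors runs through the whole series, and it has been answered only for rather special forms.

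By a *lattice* we mean a free $\mathbb Z$-module $L$ of finite rank with a positive definite, real valued, symmetric bilinear form $B$. We write $Q(x)=B(x,x)$. The lattice is *rational* if $B$ takes values in $\mathbb Q$, and *integral* if it takes values in $\mathbb Z$. The least value of $Q$ on nonzero vectors is denoted by $m(L)$, and the vectors attaining it are called *minimal*. The form on $L\otimes M$ is given by $B(x\otimes y,x'\otimes y')=B(x,x')B(y,y')$. Kitaoka's question is the following.

**Problem 1** *Let $L,M,N$ be nonzero rational lattices with $L\otimes M\cong L\otimes N$. Is $M\cong N$?*

A special case shows that this is a question of arithmetic. Take for $L$ the ring of integers $O_K$ of a totally real field, with the form $\mathrm{Tr}(xy)$. If $M$ and $N$ become isometric over $O_K$, then $L\otimes M\cong L\otimes N$. So Problem 1 contains the question of Bartels and Kitaoka whether isometry over $O_K$ implies isometry over $\mathbb Z$. That question is the subject of [1], which we do not use.

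Call an element of $L\otimes Y$ *split* if it has the form $x\otimes y$. Following Kitaoka, a rational lattice $L$ is of *E-type* if, for every rational lattice $Y$, all minimal vectors of $L\otimes Y$ are split. This class is large:

**Theorem 1** (Kitaoka, [6], §7.1) *A rational lattice of rank at most 43 is of E-type. So is an integral lattice $L$, of any rank, with $m(L)\le 6$.*

The most general earlier result on Problem 1 known to us is in [5]. It assumes that $L$ is of E-type and, in addition, that $L$ has no nontrivial tensor factorization and that its minimal vectors span an indecomposable sublattice of finite index. Under these assumptions Kitaoka also describes the isometry groups of the tensor products, which we do not attempt. The assumptions are restrictive: in rank at least 2, a typical lattice has only one pair of minimal vectors.

Our main result, Theorem 2, solves Problem 1 for **every** $L$ of E-type. It also solves it for **every** $L$ when $M$ has rank at most 43, and it shows that almost all real lattices of any given rank can be cancelled. We do not settle Problem 1 in full.

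The proof counts sublattices of $L\otimes M$ and shows that these counts are related to the counts for $M$ by a triangular matrix. Proving cancellation by counting is an idea of Lovász [7], who used it for finite relational structures. The new point is the ordering which makes the matrix triangular. It is constructed in the next section.

## 2 Flags and supports

A sublattice $Y'$ of $Y$ is *primitive* if $Y/Y'$ is torsionfree. In that case we regard $Y/Y'$ as a lattice, by identifying it with the projection of $Y$ to the orthogonal complement of $Y'$. Then $L\otimes Y'$ is primitive in $L\otimes Y$, and $(L\otimes Y)/(L\otimes Y')=L\otimes(Y/Y')$ as lattices. A *subquotient* of $Y$ is a lattice $Y''/Y'$, where $Y'\subseteq Y''$ are primitive in $Y$. Subquotients of rational lattices are rational.

We order finite multisets of positive real numbers as in Dershowitz and Manna [2]. If $S\ne T$, consider the largest number whose multiplicities in $S$ and $T$ differ, and put $S<T$ if its multiplicity in $S$ is the smaller one. This is a total order. Writing $+$ for the union of multisets, we have:

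(a) if $S\le T$ and $S'\le T'$ then $S+S'\le T+T'$, with equality only if $S=T$ and $S'=T'$;

(b) if all elements of $S$ are smaller than $q$ then $S<\{q\}$;

(c) if $S\le T$ and $T$ is nonempty then no element of $S$ exceeds $\max T$.

A *flag* of a lattice $Y$ of rank $r$ is a chain $0=Y_0\subset Y_1\subset\dots\subset Y_r=Y$ of primitive sublattices with $Y_i$ of rank $i$. Its *profile* is the multiset of the numbers $m(Y_i/Y_{i-1})$, $1\le i\le r$. The zero lattice has the empty profile.

**Lemma 1** *Let $M$ be a lattice and $T$ a nonempty multiset. Only finitely many flags of primitive sublattices of $M$ have profile at most $T$.*

*Proof:* By (c), each $Y_i/Y_{i-1}$ is generated by a vector $y$ of $M/Y_{i-1}$ with $Q(y)\le\max T$. So $Y_{i-1}$ leaves finitely many choices for $Y_i$, and there are at most $\operatorname{rank}M$ steps. □

In particular, among the profiles of the flags of $Y$ there is a smallest one. We denote it by $\sigma(Y)$. It depends only on the isometry class of $Y$. Flags of $Y'$ and of $Y/Y'$ combine to a flag of $Y$, so

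$$\sigma(Y)\le\sigma(Y')+\sigma(Y/Y').\tag{1}$$

Now fix a nonzero lattice $L$. The *support* of a subset of $L\otimes Y$ is the smallest primitive sublattice $Y'$ of $Y$ such that $L\otimes Y'$ contains the subset. Concretely, write each element of the subset as $\sum e_i\otimes y_i$ in a basis $e_i$ of $L$. The support is then the intersection of $Y$ with the real span of all the $y_i$. We say that the support is *full* if it equals $Y$.

Call the pair $(L,Y)$ *good* if, for every nonzero subquotient $Z$ of $Y$, all minimal vectors of $L\otimes Z$ are split. In that case $m(L\otimes Z)=m(L)m(Z)$, and the minimal vectors of $L\otimes Z$ are products of minimal vectors. A good pair stays good if we rescale the form on $L$ or replace $Y$ by a subquotient.

**Lemma 2** *Suppose that $m(L)=1$, that $Y\ne0$, and that $(L,Y)$ is good. If $z\in L\otimes Y$ has full support then $\sigma(Y)\le\{Q(z)\}$. If equality holds then $Y$ has rank 1 and $z=x\otimes y$, where $x$ is a minimal vector of $L$ and $y$ generates $Y$.*

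*Proof:* We use induction on the rank of $Y$. Since $z\neq0$, we have $m(Y)=m(L\otimes Y)\le Q(z)$. If $m(Y)=Q(z)$ then $z$ is minimal, so $z=x\otimes y$ with $x$ and $y$ minimal. The support of $z$ is then $\mathbb Zy$. Hence $Y=\mathbb Zy$ and $\sigma(Y)=\{Q(z)\}$.

Assume now that $m(Y)<Q(z)$. We show that $\sigma(Y)<\{Q(z)\}$. Let $y$ be a minimal vector of $Y$. If $Y=\mathbb Zy$ there is nothing more to prove. Otherwise the image $\bar z$ of $z$ in $L\otimes(Y/\mathbb Zy)$ has full support.

The vector $z$ is not orthogonal to $L\otimes y$, for otherwise its support would lie in the proper primitive sublattice $Y\cap y^\perp$. Therefore $Q(\bar z)<Q(z)$. By induction and (c), all elements of $\sigma(Y/\mathbb Zy)$ are smaller than $Q(z)$. The same is true of $Q(y)$, so (1) and (b) finish the proof. □

We also need a classical fact from the reduction of binary forms.

**Lemma 3** *Two linearly independent minimal vectors $x,x'$ of $L$ form part of a basis of $L$.*

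*Proof:* Otherwise $L$ contains a nonzero vector $v=sx+s'x'$ with $|s|,|s'|\le1/2$. By the triangle inequality $Q(v)\le m(L)$. Equality would require $|s|=|s'|=1/2$ with $x$ and $x'$ proportional. So $Q(v)<m(L)$, which is absurd. □

The next result is the heart of the paper.

**Proposition 1** *Suppose that $m(L)=1$ and that $(L,Y)$ is good. Let $W$ be a sublattice of $L\otimes Y$ with full support. Then $\sigma(Y)\le\sigma(W)$. If equality holds then $W\cong Y$.*

*Proof:* Choose a flag $0=W_0\subset\dots\subset W_s=W$ with profile $\sigma(W)=\{q_1,\dots,q_s\}$, where $q_i=m(W_i/W_{i-1})$. Let $w_i\in W_i$ generate $W_i/W_{i-1}$, and let $w_i^*$ be its component orthogonal to $W_{i-1}$. Thus $Q(w_i^*)=q_i$. Let $Y_i$ be the support of $W_i$, so that $0=Y_0\subseteq\dots\subseteq Y_s=Y$.

Let $z_i$ be the image of $w_i$ in $L\otimes(Y_i/Y_{i-1})$. It has full support, because $W_i=W_{i-1}+\mathbb Zw_i$ and $W_{i-1}\subseteq L\otimes Y_{i-1}$. The last inclusion also shows that $z_i$ is the component of $w_i^*$ orthogonal to $L\otimes Y_{i-1}$. Hence $Q(z_i)\le q_i$, with equality only if $z_i=w_i^*$.

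Lemma 2 now gives $\sigma(Y_i/Y_{i-1})\le\{q_i\}$. If $Y_i=Y_{i-1}$, the left side is empty and the inequality is strict. By (1) and (a),

$$\sigma(Y)\le\sum_{i=1}^s\sigma(Y_i/Y_{i-1})\le\sigma(W).$$

Suppose that $\sigma(Y)=\sigma(W)$. By (a) we have $\sigma(Y_i/Y_{i-1})=\{q_i\}$ for every $i$. So $Y_i/Y_{i-1}$ has rank 1 and

$$w_i^*=z_i=x_i\otimes y_i^*,$$

where $x_i$ is a minimal vector of $L$ and $y_i^*$ generates $Y_i/Y_{i-1}$. The vectors $y_1^*,\dots,y_s^*$ form an orthogonal basis of $\mathbb RY$. The $x_i$ need not be equal, and it remains to show that $Y$ decomposes according to their values.

Fix a set $X$ of representatives of the minimal vectors of $L$ modulo $\pm1$. After changing the signs of some pairs $x_i,y_i^*$, we may assume that all $x_i$ lie in $X$. For $x\in X$, let $V_{x,i}$ be the real span of those $y_j^*$ with $j\le i$ and $x_j=x$. Put $Y_{x,i}=Y\cap V_{x,i}$. We claim that

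$$Y_i=\bigoplus_{x\in X}Y_{x,i},\qquad W_i=\bigoplus_{x\in X}x\otimes Y_{x,i}.\tag{2}$$

This is clear for $i=0$. Assume it for $i-1$ and put $a=x_i$. Choose $y\in Y_i$ whose component orthogonal to $Y_{i-1}$ is $y_i^*$. We can write

$$y=y_i^*+\sum_{x}v_x,\qquad w_i=a\otimes y_i^*+\sum_x x\otimes u_x,\qquad u_x,v_x\in V_{x,i-1}.$$

The vector $w_i-a\otimes y$ lies in $L\otimes Y$ and in the real span of $L\otimes Y_{i-1}$. By primitivity it lies in $L\otimes Y_{i-1}=\bigoplus_x L\otimes Y_{x,i-1}$. Taking components, we get

$$x\otimes u_x-a\otimes v_x\in L\otimes Y_{x,i-1}\qquad\text{for all }x\in X.$$

If $x\ne a$ then $x$ and $a$ form part of a basis of $L$, by Lemma 3. Hence both $u_x$ and $v_x$ lie in $Y_{x,i-1}$. For $x=a$ we get $u_a-v_a\in Y_{a,i-1}$, since $a$ is part of a basis.

It follows that $y'=y_i^*+v_a$ lies in $Y_{a,i}$, and that

$$y\equiv y'\pmod{Y_{i-1}},\qquad w_i\equiv a\otimes y'\pmod{W_{i-1}}.$$

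So $Y_i=Y_{i-1}\oplus\mathbb Zy'$ and $W_i=W_{i-1}\oplus\mathbb Z(a\otimes y')$. This proves (2).

Both sums in (2) are orthogonal, because the spaces $V_{x,i}$ are pairwise orthogonal for fixed $i$. Since $Q(x)=1$ for $x\in X$, the case $i=s$ gives $W\cong Y$. □

We close the section with examples of good pairs. If $L$ and $Y$ are rational and $L$ is of E-type, then $(L,Y)$ is good by definition. If they are rational and $Y$ has rank at most 43, then every nonzero subquotient of $Y$ is of E-type by Theorem 1, so again $(L,Y)$ is good. For real lattices the following will be enough.

**Lemma 4** *Suppose that $L$ has a Gram matrix with all eigenvalues in the open interval $(2/3,4/3)$. Then $(L,Y)$ is good for every lattice $Y$.*

*Proof:* Let $e_1,\dots,e_n$ be the corresponding basis, let $Z$ be any nonzero lattice, and let $z=\sum e_i\otimes y_i\in L\otimes Z$. Then $Q(z)\ge\frac23\sum Q(y_i)$. If two of the $y_i$ are nonzero, then

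$$Q(z)\ge\tfrac43m(Z)>Q(e_1)m(Z)\ge m(L\otimes Z).$$

So a minimal vector has only one nonzero $y_i$, and it is split. □

## 3 Cancellation

In this section all lattices are nonzero. Let $r(A,P)$ be the number of primitive sublattices of $P$ isometric to $A$. It is finite, since a basis of $A$ has only finitely many possible images in $P$. With $L$ fixed, let $c(A,Y)$ be the number of primitive sublattices of $L\otimes Y$ which are isometric to $A$ and have full support.

If $Y$ is primitive in $M$, then a sublattice of $L\otimes Y$ is primitive in $L\otimes Y$ exactly when it is primitive in $L\otimes M$. Sorting the sublattices of $L\otimes M$ by their support, we obtain

$$r(A,L\otimes M)=\sum_{Y}c(A,Y)\,r(Y,M).\tag{3}$$

Here $Y$ runs over isometry classes, and only finitely many terms are nonzero.

**Proposition 2** *If $(L,M)$ and $(L,N)$ are good and $L\otimes M\cong L\otimes N$, then $M\cong N$.*

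*Proof:* Rescale $L$ so that $m(L)=1$, and suppose that $M\not\cong N$. Let $\mathcal D$ be the set of isometry classes $Y$ with $r(Y,M)\ne r(Y,N)$. Since $M$ and $N$ have the same rank, $r(M,M)=1$ and $r(M,N)=0$. So $\mathcal D$ is not empty.

Each class in $\mathcal D$ is represented by a primitive sublattice of $M$ or of $N$. Hence $(L,Y)$ is good for all $Y\in\mathcal D$. By Lemma 1 we can also choose $A\in\mathcal D$ with $\sigma(A)$ as small as possible. Subtracting the identities (3) for $M$ and $N$ gives

$$\sum_{Y\in\mathcal D}c(A,Y)\bigl(r(Y,M)-r(Y,N)\bigr)=0.\tag{4}$$

Let $Y\in\mathcal D$ satisfy $c(A,Y)\ne0$. Proposition 1 gives $\sigma(Y)\le\sigma(A)$. By the choice of $A$ this is an equality, and Proposition 1 then gives $Y\cong A$. So (4) reduces to

$$c(A,A)\bigl(r(A,M)-r(A,N)\bigr)=0.$$

The second factor is not zero, since $A\in\mathcal D$. Neither is the first: for a minimal vector $x$ of $L$, the sublattice $x\otimes A$ of $L\otimes A$ is primitive, has full support, and is isometric to $A$. This is a contradiction. □

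For a general real lattice $L$ the pairs in Proposition 2 need not be good. We get around this by deforming the three lattices while keeping the isometry fixed.

**Proposition 3** *Suppose that the entries $a_{ij}$, $i\le j$, of a Gram matrix $a$ of $L$ are algebraically independent over $\mathbb Q$. Then $L\otimes M\cong L\otimes N$ implies $M\cong N$, for all lattices $M$ and $N$.*

*Proof:* Let $b$ and $c$ be Gram matrices of $M$ and $N$. Let $n$ be the rank of $L$ and $k$ the common rank of $M$ and $N$. There is a matrix $u\in GL_{nk}(\mathbb Z)$ such that

$$a\otimes b=u^{T}(a\otimes c)\,u.\tag{5}$$

Keep $u$ fixed, and let $\Sigma$ be the set of all triples of positive definite real matrices which satisfy (5). By the Tarski–Seidenberg theorem, the projection of $\Sigma$ to the first factor is described by sign conditions on finitely many nonzero polynomials with rational coefficients. None of these polynomials vanishes at $a$. So the projection contains a neighbourhood of $a$. In particular, $\Sigma$ contains a triple $(a^{1-\epsilon},b',c')$ for some $\epsilon>0$.

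For positive definite matrices $g,h$ and real $t$, put

$$g\,\#_t\,h=g(g^{-1}h)^t=g^{1/2}\bigl(g^{-1/2}hg^{-1/2}\bigr)^tg^{1/2}.$$

This matrix is positive definite and depends real analytically on $t$. The first expression shows that the operation $\#_t$ commutes with Kronecker products and with the substitution $g\mapsto u^Tgu$. Therefore, for every real $t$, the set $\Sigma$ contains the triple

$$a(t)=a\,\#_{t/\epsilon}\,a^{1-\epsilon}=a^{1-t},\qquad b(t)=b\,\#_{t/\epsilon}\,b',\qquad c(t)=c\,\#_{t/\epsilon}\,c'.$$

For $t$ close to 1 the matrix $a(t)$ satisfies the hypothesis of Lemma 4. For each such $t$, Proposition 2 provides $\phi\in GL_k(\mathbb Z)$ with $b(t)=\phi^Tc(t)\phi$. The group $GL_k(\mathbb Z)$ is countable, so a single $\phi$ works for uncountably many $t$. By analyticity it works for all $t$. Taking $t=0$ gives $M\cong N$. □

We can now collect our results.

**Theorem 2** *Let $L,M,N$ be nonzero lattices with $L\otimes M\cong L\otimes N$. Then $M\cong N$ in each of the following cases:*

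*— the lattices are rational, and $L$ or its dual is of E-type; in particular, this applies if $L$ has rank at most 43, or if $L$ is integral with $m(L)\le6$;*

*— the lattices are rational and $M$ has rank at most 43;*

*— the entries on and above the diagonal of a Gram matrix of $L$ are algebraically independent over $\mathbb Q$, as they are for almost every $L$ of any given rank.*

*Proof:* The first two cases follow from Proposition 2, Theorem 1 and the examples preceding Lemma 4. For the statement about the dual we use $(L\otimes M)^*=L^*\otimes M^*$. The third case is Proposition 3. □

For example, every unimodular integral lattice of rank at most 71 can be cancelled from tensor products of rational lattices. Indeed, Rains and Sloane [9] showed that such a lattice of rank $n\ne23$ has minimum at most $2\lfloor n/24\rfloor+2$.

Cancellation also gives uniqueness of tensor roots. The auxiliary lattice in the next proof imitates a construction used for entanglement catalysis in [3].

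**Corollary 1** *Let $M$ and $N$ be rational lattices, with $M$ of E-type. If $M^{\otimes k}\cong N^{\otimes k}$ for some $k\ge1$, then $M\cong N$.*

*Proof:* It follows directly from the definition that tensor products and orthogonal sums of lattices of E-type are of E-type. So $P=N^{\otimes k}$ is of E-type. We first show that $N$ is too.

Let $z$ be a minimal vector of $P\otimes P=N^{\otimes2k}$. Permutations of the $2k$ factors are isometries, so $z$ splits along every set of $k$ factors. A nonzero tensor which splits along two sets of factors splits along their intersection. Hence $z$ is a product of $2k$ vectors of $N$. This gives $m(P)^2=Q(z)\ge m(N)^{2k}$, and so $m(P)=m(N)^k$.

Now let $Y$ be a rational lattice, let $w$ be a minimal vector of $N\otimes Y$, and let $y$ be a minimal vector of $N$. Then

$$Q\bigl(y^{\otimes(k-1)}\otimes w\bigr)\le m(N)^km(Y)=m(P\otimes Y).$$

So $y^{\otimes(k-1)}\otimes w$ is a minimal vector of $P\otimes Y$, and hence split. Therefore $w$ is split, and $N$ is of E-type.

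It follows that the orthogonal sum $L$ of the lattices $M^{\otimes i}\otimes N^{\otimes(k-1-i)}$, $0\le i\le k-1$, is of E-type. Both $L\otimes M$ and $L\otimes N$ have the summands $M^{\otimes i}\otimes N^{\otimes(k-i)}$ for $1\le i\le k-1$. Their remaining summands are $M^{\otimes k}$ and $N^{\otimes k}$ respectively. So $L\otimes M\cong L\otimes N$, and Theorem 2 applies. □

**Remark.** The number 43 enters only through Theorem 1, and any improvement there carries over to Theorem 2. This alone cannot solve Problem 1. By a result of Steinberg ([8], Chapter II, §9), in every rank at least 292 there are lattices with $m(L\otimes L)<m(L)^2$, and for such $L$ the inequality of Lemma 2 can fail. Proposition 3 does not help here, because it says nothing about rational lattices. What remains open is the case where all three lattices have rank at least 44 and neither $L$ nor its dual is of E-type.
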